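\documentclass[aps,pra,reprint,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{braket}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Exactly Flat Half-Integer Hall Staircase in a Finite-Range Dirac Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a lattice of noninteracting fermions whose intrinsic anomalous Hall response equals $e^2/2h$ exactly over a finite interval of chemical potential. The model has three internal states per site and hopping only between nearest and diagonal neighbors. Earlier half-integer plateaus, including the recently proposed Floquet parity anomaly staircase, are either approximate or rely on hopping of infinite range. In our model a scalar displacement of two Dirac sectors produces coexisting electron and hole pockets, and a contour integral shows that their dependence on the chemical potential cancels identically. We obtain staircases with exact plateaus at $0$, $e^2/2h$, and $e^2/h$ under both chemical potential and displacement sweeps, with thermal corrections that are exponentially small. More generally, any finite sequence of real plateau values, on any prescribed disjoint energy intervals, is realized exactly by a finite-range Hamiltonian. The plateau height is set by a ratio of couplings and is not topologically protected. Even a perfectly flat half-integer plateau therefore does not by itself establish a parity anomaly.
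\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A Dirac fermion in two spatial dimensions cannot be quantized in a way that respects both gauge invariance and parity. The transport signature of this parity anomaly is a Hall response
\[
\sigma_{xy}=\pm\frac{1}{2}\frac{e^2}{h}
\]
per cone \cite{Niemi1983,Redlich1984}. A filled lattice band carries an integer multiple of $e^2/h$ \cite{TKNN1982}, so a clean lattice can show a half-integer response only when the chemical potential $\mu$ meets a band. The noninteger part is then the Berry phase around the Fermi contours \cite{Haldane2004}, which in general changes with $\mu$.

It is therefore much harder to hold the value $e^2/2h$ over an interval of $\mu$ than to reach it at one point. The critical Haldane model and Wilson fermions give this value at the Dirac point and drift away from it on doping \cite{Haldane1988,Fu2022}. Zou \emph{et al.} and Fu and Shen showed that a plateau results if a symmetry holds near the Fermi surface while being broken elsewhere in the zone \cite{Zou2023,FuShen2024}. In semi-magnetic topological insulator films \cite{Mogi2022}, this local symmetry holds up to corrections that decay with the film thickness \cite{Zou2023}. Lattice models in which it is exact switch off the mass with a step function of momentum \cite{Shen2026}, which requires hopping over unbounded distances. Finite range is also known to forbid other ideal band properties, such as an exactly flat Chern band \cite{Chen2014}.

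Cold atoms allow the hopping amplitudes to be designed individually, and a half-quantized response has been measured at a critical point in a synthetic dimension \cite{Mittal2026}. Shifting two Dirac cones to different energies was proposed as a way to separate their contributions in Ref.~\cite{Watanabe2010}. Most recently, Roy, Scarola, and Tewari introduced a Floquet-engineered $\pi$-flux lattice in which a scalar term displaces two massive Dirac sectors, and found numerically a staircase with plateau-like regions near $0$, $e^2/2h$, and $e^2/h$ \cite{Roy2026}. Their intermediate step is not flat: we show in Appendix~\ref{app:earlier} that the response is strictly monotonic across it. This raises the question of whether any lattice with finite-range hopping can have an exactly flat half-integer plateau.

In this work we answer that question affirmatively. We keep the scalar displacement of Ref.~\cite{Roy2026}, modify the kinetic term, and generate the Dirac mass through a coupling between internal states. The resulting metal has $\sigma_{xy}=e^2/2h$, with no correction at zero temperature, over a window of width at least $0.63J$, where $J$ is the nearest-neighbor hopping amplitude. To our knowledge this is the first exact noninteger Hall plateau in a clean, noninteracting lattice with finite-range hopping. We then build exact versions of both staircases of Ref.~\cite{Roy2026}, and of every other finite staircase.

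The mechanism is a cancellation between an electron pocket and a hole pocket. The two pockets are the two real components of a single complex curve of genus one. With their physical orientations they bound one half of that curve, so their combined contribution reduces to a residue, which we arrange to be independent of $\mu$. Real curves that are divided in this way are classical objects in algebraic geometry \cite{Rokhlin1978}, although our derivation needs only Cauchy's theorem. The closest physical precedent we know is the density-independent intrinsic spin Hall conductivity of the continuum Rashba model, which also involves two Fermi contours \cite{Sinova2004}. The use of bright and dark states to generate Berry curvature is borrowed from work on artificial gauge fields \cite{Dalibard2011}.

As in Ref.~\cite{Roy2026}, $\sigma_{xy}$ denotes the Berry curvature integral over the occupied states \cite{Xiao2010}, quoted from now on in units of $e^2/h$. This quantity governs the anomalous transverse drift of an atomic cloud under a weak force \cite{Jotzu2014,Aidelsburger2015}. A disordered metal has additional scattering contributions to its dc Hall conductivity \cite{Andriyakhina2026}, which we do not consider.

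Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:pockets} identifies its Dirac sectors and Fermi pockets. Section~\ref{sec:berry} gives the Berry curvature and the exact plateau formula. Sections~\ref{sec:mu} and \ref{sec:delta} treat chemical potential and displacement sweeps, and Sec.~\ref{sec:phase} treats the two parameter plane and finite temperature. The sum rule behind the plateau is derived in Appendix~\ref{app:sumrule}.

\section{Model Hamiltonian}
\label{sec:model}

We work on a square lattice of unit spacing with a two-site unit cell. The basic building block is the two-band Hamiltonian
\begin{equation}
h(\mathbf k;m)=d_0(\mathbf k)\sigma_0+\mathbf d(\mathbf k)\cdot\boldsymbol\sigma ,
\label{eq:block}
\end{equation}
where the Pauli matrices act on the sublattice index and
\begin{align}
d_0&=\Delta\sin k_x\sin k_y, &
d_x&=t\cos k_y+\Delta\sin k_x,\nonumber\\
d_y&=m, &
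d_z&=\Delta\cos k_x\cos k_y .
\label{eq:dvector}
\end{align}
We take $\Delta,t>0$ and define
\begin{equation}
\Lambda^2=\Delta^2+t^2 .
\end{equation}
The term $d_0$ is the scalar displacement of Ref.~\cite{Roy2026}. Here it comes with two companion terms of the same amplitude. Since $d_0\pm d_z=\pm\Delta\cos(k_x\mp k_y)$, each sublattice hops along one of the two diagonals, as in a checkerboard lattice.

The mass $m$ is supplied by a coupling among internal states $g_1,g_2,e_1,e_2$. For a nonzero integer $\nu$, define the orthonormal combinations
\begin{align}
\ket{b(\mathbf k)}&=e^{i\nu k_x}\cos k_y\ket{g_1}+e^{-i\nu k_x}\sin k_y\ket{g_2},\nonumber\\
\ket{c(\mathbf k)}&=e^{i\nu k_x}\sin k_y\ket{g_1}-e^{-i\nu k_x}\cos k_y\ket{g_2},
\label{eq:bc}
\end{align}
and the coupling
\begin{equation}
M(\mathbf k)=m_1\ket{e_1}\!\bra{b}+m_2\ket{e_2}\!\bra{c}+\mathrm{H.c.},
\label{eq:M}
\end{equation}
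with $m_1>m_2\ge0$. The full Bloch Hamiltonian is
\begin{equation}
H(\mathbf k)=h(\mathbf k;0)\otimes\openone+\sigma_y\otimes M(\mathbf k).
\label{eq:H}
\end{equation}
All of its entries are trigonometric polynomials, so the hopping has finite range. For $|\nu|=1$ only nearest and diagonal neighbors are connected. For $m_2=0$ the state $e_2$ decouples, carries no Berry curvature, and can be omitted. What remains is a three-level scheme with bright state $\ket b$ and dark state $\ket c$.

The two-site cell is expressed by the relation
\begin{equation}
H(\mathbf k+\mathbf Q)=VH(\mathbf k)V,\qquad \mathbf Q=(\pi,\pi),
\end{equation}
where $V=\sigma_z$ on the $g$ states and $V=(-1)^\nu\sigma_z$ on the $e$ states. Orbitals with $V=+1$ sit on even sites and those with $V=-1$ on odd sites, so every site holds each internal state once. The Bloch phases in Eq.~\eqref{eq:H} refer to the actual site positions. The Brillouin zone (BZ) has area $2\pi^2$, and any strip of width $\pi$ in $k_y$, with $0\le k_x<2\pi$, represents it.

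\section{Dirac sectors and Fermi pockets}
\label{sec:pockets}

The block \eqref{eq:block} has energies $E_\pm=d_0\pm|\mathbf d|$, and its Fermi contours are the zeros of $D=(\mu-E_+)(\mu-E_-)$. The three terms proportional to $\Delta$ were chosen so that the identity
\[
\sin^2k_x\sin^2k_y-\sin^2k_x-\cos^2k_x\cos^2k_y=-\cos^2k_y
\]
removes every term of second order in $\sin k_x$. This leaves
\begin{equation}
D(\mathbf k)=A(k_y)-2\Delta\,\ell(k_y)\sin k_x ,
\label{eq:D}
\end{equation}
with
\begin{align}
A(k_y)&=\mu^2-m^2-\Lambda^2\cos^2k_y,\nonumber\\
\ell(k_y)&=t\cos k_y+\mu\sin k_y .
\label{eq:Aell}
\end{align}

Let $N(\mathbf k;m)$ be the number of bands of the block that lie below $\mu$. It equals $1$ where $D<0$. Where $D>0$, it equals $2$ if $\mu>d_0$ and $0$ if $\mu<d_0$. We call these two regions the electron pocket and the hole pocket.

On the line $k_x=\pi/2$ the energies are
\begin{equation}
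E_\pm=\Delta\sin k_y\pm\sqrt{(\Delta+t\cos k_y)^2+m^2}.
\label{eq:cut}
\end{equation}
For $m=0$ and $t>\Delta$, this line contains two Dirac points, at $\cos k_y=-\Delta/t$. The scalar term moves them to the opposite energies $\pm\Delta\sqrt{1-\Delta^2/t^2}$, so they play the role of the two displaced sectors of Ref.~\cite{Roy2026}. We will not need a low energy expansion, and the results below also hold for $t\le\Delta$, where these two points have merged.

Along the same line, the maximum of the lower band is
\begin{equation}
w(m)=\max_{k_y}\Big[\Delta\sin k_y-\sqrt{(\Delta+t\cos k_y)^2+m^2}\Big].
\label{eq:w}
\end{equation}
The reflection $k_y\to-k_y$ shows that the minimum of the upper band is $-w(m)$. Both pockets are therefore present when $|\mu|<w(m)$. The function $w$ decreases with $m\ge0$ and never exceeds $\Delta$. Evaluating Eq.~\eqref{eq:w} at $\cos k_y=-\Delta t/\Lambda^2$ gives
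\begin{equation}
w(m)\ge\frac{\Delta\sqrt{\Lambda^4-\Delta^2t^2}-\sqrt{\Delta^6+m^2\Lambda^4}}{\Lambda^2},
\label{eq:wbound}
\end{equation}
and the right side is positive whenever
\begin{equation}
m<m_c\equiv\frac{\Delta t}{\Lambda}.
\end{equation}
Conversely, at $\mu=0$ Eq.~\eqref{eq:D} gives
\begin{equation}
D\le-m^2-\Lambda^2\cos^2k_y+2\Delta t|\cos k_y|\le m_c^2-m^2 .
\label{eq:gap}
\end{equation}
Thus $m_c$ separates a metal with two pockets from an insulator with a gap around $\mu=0$.

\section{Berry curvature and plateau formula}
\label{sec:berry}

At zero temperature the Hall response is
\begin{equation}
\sigma_{xy}(\mu)=\frac{1}{2\pi}\sum_n\int_{\rm BZ}d^2k\;\theta(\mu-E_n)\,\Omega_n(\mathbf k),
\label{eq:sigma}
\end{equation}
where $\Omega_n=\partial_{k_x}\mathcal A_{n,y}-\partial_{k_y}\mathcal A_{n,x}$ and $\bm{\mathcal A}_n=i\braket{\psi_n|\nabla_{\mathbf k}\psi_n}$. For degenerate bands the summed curvature does not depend on the choice of smooth orthonormal basis.

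The matrix $M(\mathbf k)$ has eigenvectors $(\ket{e_1}\pm\ket b)/\sqrt2$ and $(\ket{e_2}\pm\ket c)/\sqrt2$, with the momentum independent eigenvalues $\pm m_1$ and $\pm m_2$. On each of them, $H$ acts as the block \eqref{eq:block} with the corresponding mass. Every Bloch state is therefore the product of a sublattice spinor and an internal spinor, and its curvature is the sum of the curvatures of the two factors.

The sublattice parts cancel. Since $h(\mathbf k;-m)=h(\mathbf k;m)^*$, blocks of opposite mass have equal energies and opposite curvature. A massless block is real, and its curvature vanishes away from its isolated nodes.

For the internal parts, Eq.~\eqref{eq:bc} gives $\bm{\mathcal A}_b=(-\nu\cos2k_y,0)=-\bm{\mathcal A}_c$, and hence
\begin{equation}
\Omega_b=-\Omega_c=-2\nu\sin2k_y .
\end{equation}
Each of the spinors $(\ket{e_1}\pm\ket b)/\sqrt2$ carries $\Omega_b/2$, and each of $(\ket{e_2}\pm\ket c)/\sqrt2$ carries $\Omega_c/2$. Equation~\eqref{eq:sigma} becomes
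\begin{equation}
\sigma_{xy}(\mu)=\frac{\nu}{\pi}\big[I(m_2)-I(m_1)\big],
\label{eq:sigmaI}
\end{equation}
where
\begin{equation}
I(m)=\int_{\rm BZ}d^2k\,\sin2k_y\,\big[N(\mathbf k;m)-1\big].
\label{eq:I}
\end{equation}
In words, $I(m)$ is the integral of $\sin2k_y$ over the electron pocket minus its integral over the hole pocket.

Each pocket changes its size and shape with $\mu$. Nevertheless, their difference obeys the sum rule
\begin{equation}
\frac{\partial I}{\partial(m^2)}=-\frac{4\pi}{\Lambda^2}
\qquad\text{for } m>0,\ |\mu|<w(m),
\label{eq:sumrule}
\end{equation}
which is derived in Appendix~\ref{app:sumrule}. Because $w$ is decreasing, the condition $|\mu|<w(m_1)$ makes Eq.~\eqref{eq:sumrule} valid for all $0<m\le m_1$. The function $I$ is also continuous in $m$, including at $m=0$, because $N$ is bounded and $D$ vanishes only on a set of measure zero. Integrating from $m_2^2$ to $m_1^2$ gives our main result,
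\begin{equation}
\boxed{\;\sigma_{xy}(\mu)=\frac{4\nu\,(m_1^2-m_2^2)}{\Delta^2+t^2}
\quad\text{for } |\mu|<w(m_1).\;}
\label{eq:main}
\end{equation}
The window is nonempty for every $m_1<m_c$. No expansion in the masses, the displacement, or the doping has been made.

\section{Hall Staircase from Chemical Potential Tuning}
\label{sec:mu}

The simplest half-integer plateau uses three internal states and
\begin{equation}
\nu=1,\qquad \Delta=t=2J,\qquad m_1=J,\qquad m_2=0 .
\label{eq:example}
\end{equation}
The nearest-neighbor and diagonal hoppings then have magnitude $J$, and the hoppings that change the internal state have magnitude $J/2$. Equations~\eqref{eq:wbound} and \eqref{eq:main} give
\begin{equation}
\sigma_{xy}=\frac12\qquad\text{for }|\mu|<(\sqrt3-\sqrt2)J .
\label{eq:half}
\end{equation}
The width $2(\sqrt3-\sqrt2)J\simeq0.636J$ is comparable to the width $0.7J$ reported for the approximate plateau of Ref.~\cite{Roy2026}.

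To complete the staircase, note that $|\mathbf d|^2\le(\Delta+t)^2+m^2$. The spectrum of the model \eqref{eq:example} thus lies within $|E|\le(2+\sqrt{17})J<6.2J$. Outside this range its bands are all empty or all filled, and its response vanishes.

We now add one decoupled internal state governed by the $\pi$-flux Hamiltonian of Ref.~\cite{Roy2026}, recalled in Appendix~\ref{app:earlier}. We set its scalar term and static mass to zero, take $|m_T|=J$, and offset its energy by $8J$. Its bands are
\begin{equation}
E=8J\pm2J\sqrt{1+\cos^2k_x\cos^2k_y},
\end{equation}
so it is empty throughout the window \eqref{eq:half} and gapped between $6J$ and $10J$. Its lower band has Chern number $\pm1$, and we choose the sign of $m_T$ to make this $+1$. The combined lattice still has only nearest and diagonal hopping, and
\begin{equation}
\sigma_{xy}=
\begin{cases}
0, & \mu<-6.2J,\\
1/2, & |\mu|<(\sqrt3-\sqrt2)J,\\
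1, & 6.2J<\mu<10J .
\end{cases}
\label{eq:mustair}
\end{equation}

If longer hopping is allowed, the positions and heights of the steps can be chosen freely. Let $\mathcal W_1,\dots,\mathcal W_r$ be disjoint closed bounded intervals, and let $s_1,\dots,s_r$ be real numbers. We claim that a finite-range Hamiltonian with at most $3r$ states per site satisfies
\begin{equation}
\sigma_{xy}(\mu)=s_j\qquad\text{for all }\mu\in\mathcal W_j,\quad j=1,\dots,r.
\label{eq:universal}
\end{equation}

For each $s_j\ne0$, choose an integer $\nu$ of the same sign with $|\nu|>|s_j|$. Set $\Delta=t$, $m_2=0$, and $m_1^2=s_j\Lambda^2/4\nu$. Then $m_1<m_c=\Lambda/2$, so the corresponding Hamiltonian $H_j$ has response $s_j$ on a window $(-w_j,w_j)$. Its spectrum lies in some interval $[-E_j,E_j]$.

Next choose a smooth function of positive slope on $[-E_j,E_j]$ with two properties: it maps $(-w_j,w_j)$ onto an open interval containing $\mathcal W_j$, and its whole range avoids the other windows. Approximating its derivative uniformly by a polynomial yields a strictly increasing polynomial $p_j$ with the same two properties.

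The Hamiltonian $p_j(H_j)$ has finite range and the same eigenvectors as $H_j$. Its response at $p_j(\mu)$ is therefore the response of $H_j$ at $\mu$. This equals $s_j$ on $\mathcal W_j$ and vanishes on the other windows, so $\bigoplus_jp_j(H_j)$ satisfies Eq.~\eqref{eq:universal}. The intervals between the steps can be arbitrarily narrow, at the cost of a larger hopping range.

\section{Hall Staircase from Scalar Displacement}
\label{sec:delta}

We next hold the chemical potential at $\mu=0$ and vary the displacement. The three terms proportional to $\Delta$ are varied together, and $t$ is adjusted to keep $\Lambda$ fixed:
\begin{equation}
\Delta=\Lambda\sin\varphi,\qquad t=\Lambda\cos\varphi,\qquad 0<\varphi<\frac{\pi}{2}.
\end{equation}
The critical mass is then $m_c=\frac12\Lambda\sin2\varphi$.

By Eq.~\eqref{eq:gap}, $I(m)=0$ for $m\ge m_c$. Below $m_c$ the sum rule applies, so
\begin{equation}
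I(m)=\frac{4\pi}{\Lambda^2}\max\{m_c^2-m^2,\,0\}.
\label{eq:Izero}
\end{equation}
With $x_i=4m_i^2/\Lambda^2$, Eq.~\eqref{eq:sigmaI} gives the response along the entire sweep,
\begin{equation}
\sigma_{xy}=\nu\big[\min\{x_1,\sin^22\varphi\}-\min\{x_2,\sin^22\varphi\}\big].
\label{eq:sweep}
\end{equation}
The response vanishes while both pairs of blocks are insulating. It grows once the lighter pair develops pockets, and it stops changing when the heavier pair does so too. For the masses in Eq.~\eqref{eq:example} we have $x_1=1/2$ and $x_2=0$, and hence $\sigma_{xy}=1/2$ for all $\pi/8\le\varphi\le3\pi/8$.

A staircase with three plateaus follows from two decoupled copies of Eq.~\eqref{eq:H} with $\nu=2$. We take $(x_2,x_1)=(\frac18,\frac38)$ in the first copy and $(\frac58,\frac78)$ in the second. Adding their responses gives
\begin{equation}
\sigma_{xy}=
\begin{cases}
0, & \sin^22\varphi\le1/8,\\
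1/2, & 3/8\le\sin^22\varphi\le5/8,\\
1, & \sin^22\varphi\ge7/8 .
\end{cases}
\label{eq:deltastair}
\end{equation}
Between the plateaus the response is linear in $\sin^22\varphi$. The staircase rises monotonically as $\Delta$ increases from $0$ to $\Lambda/\sqrt2$.

\section{Hall response phase diagram}
\label{sec:phase}

The plateaus occupy open regions of the $(\mu,\Delta)$ plane at fixed $\Lambda$. For the masses in Eq.~\eqref{eq:example}, Eq.~\eqref{eq:main} gives $\sigma_{xy}=1/2$ throughout
\begin{equation}
\frac{\pi}{8}<\varphi<\frac{3\pi}{8},\qquad |\mu|<w(m_1).
\end{equation}
The three plateaus of Eq.~\eqref{eq:deltastair} extend in the same way. In the interior of each, a given copy has either both masses above $m_c$ or both below it. In the first case it is insulating near $\mu=0$ and contributes zero. In the second case Eq.~\eqref{eq:main} applies near $\mu=0$. Both conditions persist under small changes of $\mu$ and $\Delta$.

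Temperature rounds the edges of a plateau but has little effect on its interior. With $f(E)=(e^{E/T}+1)^{-1}$, the response of the Hamiltonian \eqref{eq:H} at temperature $T$ is
\begin{equation}
\sigma_{xy}(\mu,T)=-\int dE\,f'(E-\mu)\,\sigma_{xy}(E).
\end{equation}
Increasing $m$ raises $E_+$ and lowers $E_-$, so $|N(\mathbf k;m_1)-N(\mathbf k;m_2)|\le1$. Equation~\eqref{eq:sigmaI} then gives $|\sigma_{xy}(E)|\le4|\nu|$ at every energy. The plateau value $\sigma_\ast$ in Eq.~\eqref{eq:main} obeys $|\sigma_\ast|\le|\nu|$, because $m_1<m_c\le\Lambda/2$. Writing $w=w(m_1)$, the thermal weight outside the window is $f(w-\mu)+f(w+\mu)$. For $|\mu|<w$ it follows that
\begin{equation}
|\sigma_{xy}(\mu,T)-\sigma_\ast|\le10\,|\nu|\,e^{-(w-|\mu|)/T}.
\label{eq:thermal}
\end{equation}
In particular, there is no correction at any finite order in $T$.

\section{Conclusion}
\label{sec:conclusion}

We have shown that exact half-integer Hall plateaus are compatible with strictly finite-range hopping. Three internal states on a square lattice with nearest and diagonal hopping give $\sigma_{xy}=e^2/2h$ over an open region of chemical potential and displacement. The same construction gives exact plateaus at $0$, $e^2/2h$, and $e^2/h$ for both sweeps considered in Ref.~\cite{Roy2026}, and it realizes every finite staircase of real values.

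The origin of the plateau differs from that of the parity anomalous semimetal. Its flatness follows from the sum rule \eqref{eq:sumrule}, which holds for a continuous family of couplings but relies on the form of Eq.~\eqref{eq:dvector}. We do not expect it to survive generic perturbations exactly. Its height is set by the ratio in Eq.~\eqref{eq:main}, and equals $1/2$ when that ratio is tuned accordingly. Shen has stressed that a half-integer Hall coefficient is not unique evidence for the parity anomaly \cite{Shen2026}. Our model shows that this remains true when the coefficient is exactly independent of the chemical potential.

Two questions remain open. Our results concern the effective lattice Hamiltonian, and we have not designed a laser geometry or a Floquet drive that produces it. We also do not know whether a finite-range model whose Fermi surface is a single Dirac pocket can have an exact plateau. Appendix~\ref{app:earlier} rules out two routes to such a model, but not all of them.

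\appendix

\section{Derivation of the pocket sum rule}
\label{app:sumrule}

Fix $m>0$ and $|\mu|<w(m)$. We first locate the pockets, then reduce $\partial I/\partial(m^2)$ to a one dimensional integral, and finally evaluate that integral by residues.

Define
\begin{equation}
q(k_y)=D(\pi/2,k_y)=A(k_y)-2\Delta\,\ell(k_y),
\end{equation}
which is a trigonometric polynomial of degree two. Since $|\mu|<w(m)$, the circle $k_x=\pi/2$ contains a point of the electron pocket and a point of the hole pocket. At both points $q>0$, but $\mu-d_0$ has opposite signs. Each of the two arcs joining them therefore contains a point with $\mu=d_0$, where $q=-|\mathbf d|^2\le-m^2<0$.

It follows that $q$ changes sign at least four times. A trigonometric polynomial of degree two has at most four zeros, so $q$ has exactly four, all simple. It is positive on two open intervals: $Y_e$, where $\mu>d_0$, and $Y_h$, where $\mu<d_0$.

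The function $\ell$ has two zeros, separated by $\pi$. Let $\Sigma$ be the open interval between them on which $\ell<0$. At either zero $\cos^2k_y=\mu^2/(t^2+\mu^2)$, and therefore
\begin{equation}
q=A=-m^2-\frac{\mu^2(\Delta^2-\mu^2)}{t^2+\mu^2}<0,
\label{eq:qneg}
\end{equation}
where we used $|\mu|<w(m)\le\Delta$.

We claim that $Y_e$ and $Y_h$ lie in $\Sigma$. Suppose that $\ell(k_y)>0$ for some $k_y\in Y_e$. Then $D(k_x,k_y)\ge q(k_y)>0$ for all $k_x$, so $\mu-d_0$ cannot change sign along this line. The point $(-\pi/2,k_y)$ thus belongs to the electron pocket, as does the equivalent point $(\pi/2,k_y+\pi)$. The interval $Y_e$ would contain both $k_y$ and $k_y+\pi$, and hence a zero of $\ell$, contradicting Eq.~\eqref{eq:qneg}. The same argument applies to $Y_h$. All four zeros of $q$ therefore lie in $\Sigma$, and
\begin{equation}
q(k_y+\pi)=A-2\Delta|\ell|<0\qquad\text{for }k_y\in\Sigma .
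\label{eq:qshift}
\end{equation}

We now use the strip $k_y\in\Sigma$ as the Brillouin zone. There $D=A+2\Delta|\ell|\sin k_x$. If $k_y\notin Y_e\cup Y_h$, then $D\le0$ for all $k_x$. If $k_y\in Y_e\cup Y_h$, then $D>0$ on an arc centered at $k_x=\pi/2$. By Eq.~\eqref{eq:qshift} this arc is not the whole circle, and its length is
\begin{equation}
L(k_y)=2\arccos\frac{-A}{2\Delta|\ell|}.
\end{equation}
The arc belongs to the same pocket as its center, so
\begin{equation}
I=\bigg(\int_{Y_e}-\int_{Y_h}\bigg)L(k_y)\sin2k_y\,dk_y .
\end{equation}

The endpoints of the two intervals are simple zeros of $q$ and move smoothly with $m^2$. Since $L$ vanishes there as a square root, differentiation produces no boundary terms and leaves an integrable integrand. Using $\partial A/\partial(m^2)=-1$, we find
\begin{equation}
\frac{\partial I}{\partial(m^2)}=-2K,
\label{eq:dI}
\end{equation}
where
\begin{equation}
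K=\bigg(\int_{Y_e}-\int_{Y_h}\bigg)\frac{\sin2k_y\,dk_y}{\sqrt{4\Delta^2\ell^2-A^2}}.
\label{eq:K}
\end{equation}

To evaluate $K$, set $\zeta=e^{2ik_y}$, which runs once around the unit circle as $k_y$ crosses $\Sigma$. Both $A$ and $\ell^2$ are linear combinations of $\zeta^{-1}$, $1$, and $\zeta$, and the coefficient of $\zeta^{-1}$ in $A$ is $-\Lambda^2/4$. Hence
\begin{equation}
R(\zeta)=\zeta^2\big(A^2-4\Delta^2\ell^2\big)=\zeta^2\,q(k_y)\,q(k_y+\pi)
\end{equation}
is a quartic polynomial with
\begin{equation}
R(0)=\frac{\Lambda^4}{16}.
\label{eq:R0}
\end{equation}
This value depends on neither $\mu$ nor $m$, which is the reason for the plateau.

The endpoints of $Y_e$ and $Y_h$ give four distinct zeros of $R$ on the unit circle, so $R$ has no zero inside it. There is consequently a square root $r(\zeta)$ of $R$ that is analytic and nonzero in the open disk, is continuous up to the circle, and has $r(0)=\Lambda^2/4$.

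On the circle, $S=r(\zeta)/\zeta$ satisfies $S^2=A^2-4\Delta^2\ell^2$. By Eq.~\eqref{eq:qshift}, $S$ is imaginary on $Y_e\cup Y_h$ and real elsewhere. Passing any of the four zeros on the inner side, in the direction of increasing $k_y$, changes the phase of $S$ by $-\pi/2$. Two zeros separate $Y_e$ from $Y_h$, so $S$ has opposite signs on the two intervals. This relative sign matches the one between electrons and holes in Eq.~\eqref{eq:K}, and therefore
\begin{equation}
K=\pm\,\mathrm{Im}\int_\Sigma\frac{\sin2k_y}{S}\,dk_y .
\end{equation}
The singularities on the circle are integrable, so the contour can be shrunk into the disk. The only pole is at the origin, and
\begin{equation}
\int_\Sigma\frac{\sin2k_y}{S}\,dk_y
=-\frac14\oint\frac{\zeta-\zeta^{-1}}{r(\zeta)}\,d\zeta
=\frac{2\pi i}{\Lambda^2}.
\end{equation}
Thus $K=\pm2\pi/\Lambda^2$.

It remains to fix the sign. The zeros of $q$ stay simple for $|\mu|<w(m)$, so $K$ is continuous in $\mu$ and cannot switch between these two values. At $\mu=0$ we have $\Sigma=(\pi/2,3\pi/2)$. The sign of $d_0$ then places $Y_e$ in $(\pi,3\pi/2)$, where $\sin2k_y>0$, and $Y_h$ in $(\pi/2,\pi)$, where $\sin2k_y<0$. Both pockets contribute positively to Eq.~\eqref{eq:K}, so $K=2\pi/\Lambda^2$. Equation~\eqref{eq:dI} now gives Eq.~\eqref{eq:sumrule}.

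The normalization can be checked directly at $\mu=m=0$ and $\Delta=t$. Writing $k_y=\pi+\eta$, the arc length is $L=2|\eta|$, and
\begin{equation}
I=2\int_0^{\pi/2}2\eta\sin2\eta\,d\eta=\pi .
\end{equation}
This agrees with Eq.~\eqref{eq:Izero} for $m_c=\Lambda/2$.

\section{Absence of exact plateaus in two earlier constructions}
\label{app:earlier}

The two-band model of Ref.~\cite{Roy2026} has a scalar part proportional to $\sin k_x\sin k_y$ and the vector part
\begin{equation}
\mathbf d=\big(-2J\cos k_y,\;2m_Ts_xs_y-m_I,\;-2J\cos k_x\big),
\end{equation}
where $s_x=\sin k_x$ and $s_y=\sin k_y$. The curvatures of its two bands are $\pm\mathcal J/2|\mathbf d|^3$, with
\begin{align}
\mathcal J&=\mathbf d\cdot(\partial_{k_x}\mathbf d\times\partial_{k_y}\mathbf d)\nonumber\\
&=4J^2\big[2m_T(s_x^2+s_y^2-s_x^2s_y^2)-m_Is_xs_y\big].
\end{align}
The staircase of Ref.~\cite{Roy2026} occurs for $2m_T>|m_I|$. Since $s_x^2+s_y^2-s_x^2s_y^2\ge|s_xs_y|$, in this regime $\mathcal J>0$ except at the isolated points $s_x=s_y=0$.

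Each band therefore has curvature of one sign, and $\sigma_{xy}(\mu)$ is strictly monotonic on any interval in which $\mu$ cuts exactly one band. This includes the intermediate step, where $\mu$ lies in the gap of one sector and in a band of the other. In the same regime $\mathbf d$ points along $+\hat y$ at exactly one point of the Brillouin zone, and $\mathcal J\ne0$ there. The bands thus have Chern numbers $\pm1$, as used in Sec.~\ref{sec:mu}.

Consider next the local symmetry mechanism of Refs.~\cite{Zou2023,FuShen2024}, applied to the full Bloch Hamiltonian. Suppose that a momentum independent unitary $U$ satisfies
\begin{equation}
UH(k_x,k_y)U^\dagger=H(k_x,-k_y)
\label{eq:mirror}
\end{equation}
on the Fermi contours, for every $\mu$ in an interval where the system is metallic. These contours sweep out an open set of momenta. If the hopping has finite range, or decays exponentially, both sides of Eq.~\eqref{eq:mirror} are real analytic in $\mathbf k$, and so they agree everywhere. The mirror symmetry is then global, which forces $\sigma_{xy}=0$. The same argument applies to time reversal. An exact local symmetry of this kind therefore cannot produce a nonzero metallic plateau at finite range.

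\end{document}
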